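\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Div}{\mathop{\rm Div}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\par\noindent{\LARGE\bf
A short derivation of generalized symmetries\\ and conservation laws\\ of the (1+1)-dimensional Klein--Gordon equation
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short elementary proof of the theorem of Opanasenko and Popovych
on the algebra of generalized symmetries of the equation $u_{xy}=u$.
A single induction shows that the leading coefficient of any symmetry, not assumed to be linear,
is a polynomial in~$x$ whose degree is low enough for the leading term to be cancelled by known symmetries.
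This replaces both the dimension count for linear symmetries and the Shapovalov--Shirokov theorem,
on which the original proof rests.
We then derive, also by direct arguments, the classifications of variational symmetries and of local conservation laws,
including conserved currents of minimal order and the generation of all conservation laws from one.
\par}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A linear differential equation with a nontrivial Lie invariance algebra has many generalized symmetries,
since products of its Lie-symmetry operators are again symmetry operators \cite[Section~5.2]{Olver}.
The hard part of a classification is to show that nothing has been missed.
One has to exclude further linear symmetries of every order
as well as symmetries that depend nonlinearly on the unknown function and its derivatives.

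We consider this problem for the real Klein--Gordon equation $u_{x_0x_0}-u_{x_1x_1}+\mu^2u=0$ with $\mu\ne0$.
In the light-cone variables $x=\mu(x_1+x_0)/2$ and $y=\mu(x_1-x_0)/2$ it reads
\[
\mathcal L\colon\quad u_{xy}=u.
\]
For Klein--Gordon equations in higher dimensions,
translation-invariant conservation laws were studied by Kibble~\cite{Kibble} and Tsujishita~\cite{Tsujishita}.
Linear symmetry operators of Klein--Gordon equations were treated by Nikitin~\cite{Nikitin} by means of Killing tensors,
and equations $u_{xy}=F(u)$ with higher symmetries were classified by Zhiber and Shabat~\cite{ZhiberShabat}.

The complete answer for~$\mathcal L$ is due to Opanasenko and Popovych~\cite{OP}.
Their central result \cite[Theorem~4]{OP} describes the algebra of generalized symmetries of~$\mathcal L$,
and its proof has three stages.
First, the dimension of the space of linear symmetries of each order is found by analyzing an overdetermined system for their coefficients.
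Next, nonlinear symmetries are excluded by the theorem of Shapovalov and Shirokov \cite[Theorem~4.1]{SS},
which takes the finiteness of these dimensions as its input.
Finally, the required number of symmetries is exhibited, and their independence is tested on exponential solutions.
Variational symmetries and conservation laws \cite[Theorems~8 and~12]{OP} are then obtained
with the help of a return to the variables $(x_0,x_1)$ and a lemma of Mart\'inez Alonso~\cite{MA}.

The Shapovalov--Shirokov theorem plays the same role in later work on the heat equation~\cite{KP} and on the Kolmogorov equation~\cite{PKP}.
For scaling-homogeneous symmetries of the heat equation, Anco~\cite{Anco} recently proposed a Fourier-transform argument in its place.
For the equation~$\mathcal L$, we know of no complete proof other than that in~\cite{OP}.

In this paper we replace the three stages by one degree bound, Lemma~\ref{lem:Degree},
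which holds for linear and nonlinear symmetries alike.
The setting in which we use it is classical.
Finding the derivative of a symmetry with respect to its highest jet variable
is the usual first step for hyperbolic equations, cf.~\cite{ZhiberShabat},
and lowering the order by subtracting known symmetries is familiar from evolution equations \cite[Chapter~4]{Bocharov}.
From~\cite{OP} we take the statements of the three theorems,
the labelling of jet coordinates by integers, the operators $\mathfrak Q_{kl}$ and~$\bar{\mathfrak Q}_{kl}$, and the list of conserved currents.
No result of~\cite{MA,OP,SS} is used.
We assume only the basic formalism of generalized vector fields, formal adjoints and the Euler operator \cite[Chapters~4 and~5]{Olver}.

The paper is organized as follows.
Section~\ref{sec:GenSyms} contains the entire proof of the main theorem, Theorem~\ref{thm:GenSyms}.
In Section~\ref{sec:VarSyms} we select variational symmetries by linearizing at the zero solution.
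Conservation laws are classified in Section~\ref{sec:ConsLaws}, where we also prove that the listed currents have minimal order.
In Section~\ref{sec:Conclusion} we discuss what makes the argument short.

\section{Generalized symmetries}\label{sec:GenSyms}

A differential function is a smooth function of $x$, $y$ and finitely many derivatives of~$u$,
where $(x,y)$ ranges over the plane or over an open coordinate rectangle.%
\footnote{%
The proofs also apply to germs at a point of~$\mathcal L$.
Any finite-order jet on~$\mathcal L$ is the jet of a linear combination of the solutions ${\rm e}^{\lambda x+y/\lambda}$.
After subtracting this combination from~$u$, one can work in a coordinate box around a jet of the zero solution.
}
Its order is the highest order of a derivative of~$u$ on which it depends, and is $-\infty$ for functions of $(x,y)$ only.
The symbol~$\mathcal L$ also stands for the solution space of the equation
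and for the manifold that the equation and its differential consequences define in the infinite-order jet space.
As coordinates on this manifold we take $x$, $y$ and $u_k$, $k\in\mathbb Z$,
where $u_k=\p_x^ku$ and $u_{-k}=\p_y^ku$ for $k\in\mathbb N_0:=\mathbb N\cup\{0\}$.
The total derivatives $\mathrm D_x$, $\mathrm D_y$ and the operator $\mathrm J:=x\mathrm D_x-y\mathrm D_y$ restrict to~$\mathcal L$ as
\[
\mathscr D_x=\p_x+\sum_{k\in\mathbb Z}u_{k+1}\p_{u_k},\quad
\mathscr D_y=\p_y+\sum_{k\in\mathbb Z}u_{k-1}\p_{u_k},\quad
\mathscr J=x\mathscr D_x-y\mathscr D_y.
\]

Put $\mathfrak L:=\mathrm D_x\mathrm D_y-1$.
The generalized symmetries of~$\mathcal L$ in evolutionary form are the vector fields $\eta\p_u$ with $\mathfrak L\eta=0$ on~$\mathcal L$.
They form a Lie algebra~$\Sigma$, and those with $\eta=0$ on~$\mathcal L$ form its ideal $\Sigma^{\rm triv}$ of trivial symmetries.
Restricting~$\eta$ to~$\mathcal L$ identifies $\Sigma^{\rm q}:=\Sigma/\Sigma^{\rm triv}$
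with the space~$V$ of smooth functions~$\eta$ of $x$, $y$ and finitely many~$u_k$ that satisfy
\begin{gather}\label{eq:Inv}
\mathscr D_x\mathscr D_y\eta=\eta.
\end{gather}
For $m,n\in\mathbb Z$, let $V_{m,n}$ consist of the elements of~$V$
that depend at most on $x$, $y$ and the~$u_k$ with $m\leqslant k\leqslant n$.
If $n<m$, then $V_{m,n}$ is just the space of solutions $f(x,y)$ of~$\mathcal L$.

The relations
\begin{gather}\label{eq:Rel}
\mathrm D_x\mathrm D_y=\mathrm D_y\mathrm D_x,\quad
\mathrm D_x\mathrm J=(\mathrm J+1)\mathrm D_x,\quad
\mathrm D_y\mathrm J=(\mathrm J-1)\mathrm D_y
\end{gather}
show that $\mathrm D_x$, $\mathrm D_y$ and~$\mathrm J$ commute with~$\mathfrak L$.
Hence $\mathscr D_x$, $\mathscr D_y$ and~$\mathscr J$ preserve~$V$, and clearly $u_l\in V$ for all $l\in\mathbb Z$.
Since $\mathscr J(gu_j)=xgu_{j+1}+(xg_x-yg_y)u_j-ygu_{j-1}$ for $g=g(x,y)$, we have
\begin{gather}\label{eq:Known}
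\mathscr J^ku_l\in V_{l-k,\,l+k},\quad \p_{u_{l+k}}(\mathscr J^ku_l)=x^k,\quad k\in\mathbb N_0,\quad l\in\mathbb Z.
\end{gather}

\begin{lemma}\label{lem:Degree}
If $\eta\in V_{m,n}$ with $m\leqslant n$, then $\p_{u_n}\eta$ is a polynomial in~$x$
with constant coefficients of degree at most $(n-m)/2$.
\end{lemma}

\begin{proof}
Put $\eta^k:=\p_{u_k}\eta$, so that $\eta^k=0$ for $k<m$ and for $k>n$.
We differentiate~\eqref{eq:Inv} with respect to~$u_{k-1}$,
using $[\p_{u_i},\mathscr D_x]=\p_{u_{i-1}}$ and $[\p_{u_i},\mathscr D_y]=\p_{u_{i+1}}$, and obtain
\begin{gather}\label{eq:Rec}
\mathscr D_x\eta^k=-\mathscr D_y(\mathscr D_x\eta^{k-1}+\eta^{k-2}),\quad k\in\mathbb Z.
\end{gather}
For $k=n+2$ this says that $\mathscr D_y\eta^n=0$.
If $\eta^n$ depended on some~$u_i$, then for the least such~$i$ we would have
$\p_{u_{i-1}}\mathscr D_y\eta^n=\p_{u_i}\eta^n\ne0$.
So $\eta^n$ depends on no~$u_i$, and then $\p_y\eta^n=0$. Thus $\eta^n$ is a function of~$x$ alone.

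We claim that for all $k\in\mathbb Z$ and $j\in\mathbb N_0$,
\[
\mathscr D_x^j\eta^k=0\quad\mbox{whenever}\quad k<m+2j.
\]
This is obvious for $k<m$, and we proceed by induction on~$k$.
If $m\leqslant k<m+2j$, then $j\geqslant1$, and~\eqref{eq:Rec} gives
$\mathscr D_x^j\eta^k=-\mathscr D_y(\mathscr D_x^j\eta^{k-1}+\mathscr D_x^{j-1}\eta^{k-2})$,
where both terms in the parentheses vanish by the induction hypothesis.
For $k=n$ the claim means that $\p_x^j\eta^n=0$ for all $j>(n-m)/2$.
\end{proof}

\begin{lemma}\label{lem:Basis}
Every $\eta\in V$ has a unique representation as a finite sum
\begin{gather}\label{eq:Expansion}
\eta=f(x,y)+\sum_{k\in\mathbb N_0,\ l\in\mathbb Z}c_{kl}\mathscr J^ku_l,\quad f\in\mathcal L,\quad c_{kl}\in\mathbb R.
\end{gather}
If $\eta\in V_{m,n}$, then only terms with $m\leqslant l-k$ and $l+k\leqslant n$ occur.
\end{lemma}

\begin{proof}
Let $\eta\in V_{m,n}$. We fix~$m$ and use induction on~$n$. If $n<m$, then $\eta=f\in\mathcal L$.
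Otherwise $\p_{u_n}\eta=\sum_ka_kx^k$ by Lemma~\ref{lem:Degree}, where the sum is over $0\leqslant 2k\leqslant n-m$.
For these~$k$, the function $\mathscr J^ku_{n-k}$ lies in $V_{n-2k,n}\subseteq V_{m,n}$, and~\eqref{eq:Known} implies
\[
\eta-\sum_ka_k\mathscr J^ku_{n-k}\in V_{m,n-1}.
\]
This proves the existence of a representation with the stated range of indices.

For uniqueness, suppose that some~$c_{kl}$ is nonzero, and let $r$ be the largest value of $k+l$ among such coefficients.
By~\eqref{eq:Known}, the derivative of the right-hand side of~\eqref{eq:Expansion} with respect to~$u_r$ is $\sum_kc_{k,r-k}x^k\ne0$.
So the right-hand side vanishes only if all $c_{kl}$, and hence~$f$, vanish.
\end{proof}

Taking $m=-n$, we see that the order of the function~\eqref{eq:Expansion} is the largest value of $k+|l|$ with $c_{kl}\ne0$.

It remains to restate Lemma~\ref{lem:Basis} in the language of algebras. Denote
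\begin{gather*}
\mathfrak M:=\big\langle\mathrm J^k,\,\mathrm J^k\mathrm D_x^l,\,\mathrm J^k\mathrm D_y^l,\ k\in\mathbb N_0,\,l\in\mathbb N\big\rangle,\\
\tilde\Lambda^{\rm q}:=\{(\mathfrak Qu)\p_u\mid\mathfrak Q\in\mathfrak M\},\quad
\tilde\Sigma^{-\infty}:=\{f(x,y)\p_u\mid f\in\mathcal L\},
\end{gather*}
where angle brackets mean the real linear span.
For $\mathfrak Q_1,\mathfrak Q_2\in\mathfrak M$ and $f_1,f_2\in\mathcal L$, the Lie bracket of generalized vector fields is
\begin{gather}\label{eq:Bracket}
[(\mathfrak Q_1u+f_1)\p_u,(\mathfrak Q_2u+f_2)\p_u]
=\big({-}[\mathfrak Q_1,\mathfrak Q_2]u+\mathfrak Q_2f_1-\mathfrak Q_1f_2\big)\p_u.
\end{gather}
We regard it as a bracket on $\tilde\Sigma^{\rm q}:=\tilde\Lambda^{\rm q}+\tilde\Sigma^{-\infty}$
by expanding $[\mathfrak Q_1,\mathfrak Q_2]$ in the monomials $\mathrm J^k\mathrm D_x^i\mathrm D_y^j$ with the help of~\eqref{eq:Rel}
and replacing $\mathrm D_x\mathrm D_y$ by~1, which changes~\eqref{eq:Bracket} by a trivial symmetry.

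The essential Lie invariance algebra of~$\mathcal L$ has the basis
$e_0=u\p_u$, $e_1=\p_x$, $e_2=\p_y$, $e_3=x\p_x-y\p_y$ with the nonzero brackets $[e_1,e_3]=e_1$ and $[e_2,e_3]=-e_2$.
It is the direct sum $\mathfrak e(1,1)\oplus\mathfrak a_1$ of the Poincar\'e algebra and the one-dimensional algebra $\langle e_0\rangle$.
Let $\mathfrak U$ be its universal enveloping algebra,
and let $\mathfrak I$ be the two-sided ideal of~$\mathfrak U$ generated by $e_1e_2-e_0$ and $e_0-1$.%
\footnote{%
In~\cite{OP}, the identification of~$e_0$ with the unit is expressed by the generators $e_0e_j-e_j$, $j=0,\dots,3$.
They give the same quotient when the enveloping algebra is taken without an adjoined unit.
In the unital algebra they would leave an extra one-dimensional direct summand spanned by $1-e_0$, which is why we write $e_0-1$.
}
We view $\mathfrak U/\mathfrak I$ as a Lie algebra under the commutator.
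An isomorphism between a space of representatives and a quotient is called natural if it sends each element to its class.

\begin{theorem}\label{thm:GenSyms}
The algebra~$\Sigma^{\rm q}$ is naturally isomorphic to
the semidirect sum $\tilde\Sigma^{\rm q}=\tilde\Lambda^{\rm q}\ltimes\tilde\Sigma^{-\infty}$
of the subalgebra $\tilde\Lambda^{\rm q}\simeq\mathfrak U/\mathfrak I$ and the abelian ideal~$\tilde\Sigma^{-\infty}$.
The vector fields
\[
(\mathrm J^ku)\p_u,\quad(\mathrm J^k\mathrm D_x^lu)\p_u,\quad(\mathrm J^k\mathrm D_y^lu)\p_u,\quad k\in\mathbb N_0,\quad l\in\mathbb N,
\]
form a basis of~$\tilde\Lambda^{\rm q}$.
\end{theorem}

\begin{proof}
The characteristics of the listed fields restrict to $\mathscr J^ku_0$, $\mathscr J^ku_l$ and $\mathscr J^ku_{-l}$.
By Lemma~\ref{lem:Basis}, these fields are linearly independent, and the natural map $\tilde\Sigma^{\rm q}\to\Sigma^{\rm q}$ is bijective.
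It preserves brackets by construction, and the semidirect structure is seen from~\eqref{eq:Bracket}.

In view of~\eqref{eq:Inv} and~\eqref{eq:Rel}, the assignment
$(e_0,e_1,e_2,e_3)\mapsto(1,\mathscr D_x,\mathscr D_y,\mathscr J)$ defines a representation~$\rho$ of~$\mathfrak U/\mathfrak I$ on~$V$.
Moving~$e_3$ to the left and using $e_1e_2=e_0=1$, we see that $\mathfrak U/\mathfrak I$ is spanned by $e_3^k$, $e_3^ke_1^l$ and $e_3^ke_2^l$.
The linear map $a\mapsto-\rho(a)u$ sends these elements, up to sign, to the classes of the basis fields of~$\tilde\Lambda^{\rm q}$.
It therefore gives a bijection $\mathfrak U/\mathfrak I\to\tilde\Lambda^{\rm q}$, which preserves brackets by~\eqref{eq:Bracket}.
\end{proof}

\section{Variational symmetries}\label{sec:VarSyms}

Write $w:=\mathfrak Lu=u_{xy}-u$ and $\mathrm D^\alpha:=\mathrm D_x^{\alpha_1}\mathrm D_y^{\alpha_2}$ for $\alpha\in\mathbb N_0^2$.
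The functions $x$, $y$, $u_k$ with $|k|\leqslant r$ and $w_\alpha:=\mathrm D^\alpha w$ with $|\alpha|\leqslant r-2$
are coordinates on the $r$th order jet space, since they arise from the standard ones by a triangular linear change.
In these coordinates $\mathcal L$ is given by the equations $w_\alpha=0$.
For a differential function~$F$, we denote by $F[tu]$ the result of multiplying $u$ and all its derivatives by $t\in\mathbb R$.
This substitution commutes with total derivatives and maps~$\mathcal L$ into itself.

We have $w=\mathsf E\mathrm L$, where $\mathsf E$ is the Euler operator and $\mathrm L=-(u_xu_y+u^2)/2$.
Hence $\eta\p_u$ is a variational symmetry of the Lagrangian~$\mathrm L$ exactly when $\eta w$ is a total divergence,
$\eta w=\Div(F,G):=\mathrm D_xF+\mathrm D_yG$.
Such fields form a subalgebra~$\Upsilon$ of~$\Sigma$ \cite[Section~5.3]{Olver}.
The quotient $\Upsilon^{\rm q}:=\Upsilon/(\Upsilon\cap\Sigma^{\rm triv})$ is the image of~$\Upsilon$ in~$\Sigma^{\rm q}$,
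so the task is to decide which classes of generalized symmetries contain a variational one.

Following~\cite{OP}, we pass by a triangular change to the basis of~$\mathfrak M$ formed by
\[
\mathfrak Q_{kl}=\Big(\mathrm J+\frac l2\Big)^k\mathrm D_x^l,\quad
\bar{\mathfrak Q}_{kl}=\Big(\mathrm J-\frac l2\Big)^k\mathrm D_y^l,\quad k,l\in\mathbb N_0,
\]
where $\mathfrak Q_{k0}=\bar{\mathfrak Q}_{k0}$ is counted once.
The operators $\mathrm D_x$, $\mathrm D_y$ and~$\mathrm J$ are formally skew-adjoint, so~\eqref{eq:Rel} gives
$\mathfrak Q_{kl}^\dag=(-1)^{k+l}\mathfrak Q_{kl}$ and $\bar{\mathfrak Q}_{kl}^\dag=(-1)^{k+l}\bar{\mathfrak Q}_{kl}$.
Thus $\mathfrak M$ is closed under taking formal adjoints,
and its subspace~$\mathfrak M_-$ of skew-adjoint operators is spanned by the basis elements with odd $k+l$.
Put $\tilde\Lambda^{\rm q}_-:=\{(\mathfrak Qu)\p_u\mid\mathfrak Q\in\mathfrak M_-\}$.

\begin{lemma}\label{lem:Skew}
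If $\eta\p_u\in\Upsilon$ and $\eta=\mathfrak Qu+f$ on~$\mathcal L$, where $\mathfrak Q\in\mathfrak M$ and $f\in\mathcal L$,
then $\mathfrak Q\in\mathfrak M_-$.
\end{lemma}

\begin{proof}
Define a linear differential operator~$\mathfrak R$ by $\mathfrak Ru=\p_t\eta[tu]\big|_{t=0}$.
The linear function $\mathfrak Ru-\mathfrak Qu$ vanishes on~$\mathcal L$ and hence is a combination of the~$w_\alpha$.
That is, $\mathfrak R=\mathfrak Q+\mathfrak B\mathfrak L$ for a differential operator~$\mathfrak B$ with coefficients depending only on $(x,y)$.
Substituting $tu$ for~$u$ in $\eta w=\Div(F,G)$ and differentiating twice with respect to~$t$ at $t=0$,
we find that $(\mathfrak Ru)w$ is a total divergence.
Since $\mathfrak L^\dag=\mathfrak L$ and $\mathfrak L\mathfrak Q=\mathfrak Q\mathfrak L$, it follows that
\[
0=\mathsf E\big((\mathfrak Ru)w\big)=(\mathfrak R^\dag\mathfrak L+\mathfrak L\mathfrak R)u
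=\big(\mathfrak Q+\mathfrak Q^\dag+\mathfrak L(\mathfrak B+\mathfrak B^\dag)\big)w.
\]
As the~$w_\alpha$ are independent coordinates, the operator applied to~$w$ is zero, and so is its adjoint:
$\mathfrak Q+\mathfrak Q^\dag=-(\mathfrak B+\mathfrak B^\dag)\mathfrak L$.
Therefore, $(\mathfrak Q+\mathfrak Q^\dag)u=0$ on~$\mathcal L$.
Since $\mathfrak Q+\mathfrak Q^\dag\in\mathfrak M$, Theorem~\ref{thm:GenSyms} yields $\mathfrak Q+\mathfrak Q^\dag=0$.
\end{proof}

\begin{theorem}\label{thm:VarSyms}
The algebra~$\Upsilon^{\rm q}$ is naturally isomorphic to $\tilde\Lambda^{\rm q}_-\ltimes\tilde\Sigma^{-\infty}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:GenSyms} and Lemma~\ref{lem:Skew},
it suffices to check that $\tilde\Lambda^{\rm q}_-$ and~$\tilde\Sigma^{-\infty}$ lie in~$\Upsilon$.
For $f\in\mathcal L$ we have $fw=\Div(fu_y,-f_xu)$.
For $\mathfrak Q\in\mathfrak M_-$, integration by parts shows that, modulo total divergences,
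$(\mathfrak Qu)\mathfrak Lu$ equals both $u\mathfrak L\mathfrak Qu$ and $-u\mathfrak Q\mathfrak Lu$.
The sum of these two functions is zero, so $(\mathfrak Qu)w$ is a total divergence.
\end{proof}

\section{Conservation laws}\label{sec:ConsLaws}

A conserved current is a pair~$\mathrm C$ of differential functions with $\Div\mathrm C=0$ on~$\mathcal L$.
It is trivial if it is the sum of a pair vanishing on~$\mathcal L$ and a pair with identically zero divergence.
A conservation law is a class of conserved currents modulo trivial ones,
and its order is the least order of a current in the class.

For a conserved current~$\mathrm C$, Hadamard's lemma in the coordinates $(x,y,u_k,w_\alpha)$ gives
\begin{gather}\label{eq:Hadamard}
\Div\mathrm C=\mathfrak Bw,\quad \mathfrak B=\sum_\alpha b^\alpha\mathrm D^\alpha,
\end{gather}
with finitely many differential functions~$b^\alpha$.
In any such representation, $b^\alpha=\p_{w_\alpha}\Div\mathrm C$ on~$\mathcal L$.
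Hence the reduced characteristic
\[
\chi(\mathrm C):=(\mathfrak B^\dag1)\big|_{\mathcal L}=\sum_\alpha(-1)^{|\alpha|}(\mathrm D^\alpha b^\alpha)\big|_{\mathcal L}
\]
is well defined and linear in~$\mathrm C$.
If $\ord\mathrm C\leqslant r$ with $r\in\mathbb N_0$, then in~\eqref{eq:Hadamard} we can take $|\alpha|\leqslant r-1$ and $\ord b^\alpha\leqslant r+1$, so that
\begin{gather}\label{eq:Order}
\ord\chi(\mathrm C)\leqslant2r,\quad\mbox{and}\quad\chi(\mathrm C)=0\ \mbox{ if }\ r=0.
\end{gather}

The next lemma is the usual correspondence between conservation laws and characteristics \cite[Sections~4.3 and~5.3]{Olver}.
We include a proof because the linearity of~$\mathcal L$ allows one to avoid the Kovalevskaya form.
The scaling homotopy is used here as in \cite[Proposition~3.1]{AP}.

\begin{lemma}\label{lem:Noether}
The map~$\chi$ induces an isomorphism of the space of conservation laws of~$\mathcal L$ onto the subspace $\Upsilon^{\rm q}$ of~$V$.
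\end{lemma}

\begin{proof}
Integration by parts in~\eqref{eq:Hadamard} gives $\Div(\mathrm C-\mathrm T)=\eta w$,
where $\eta=\mathfrak B^\dag1$ and the pair~$\mathrm T$ vanishes on~$\mathcal L$.
Conversely, an identity $\Div\mathrm C=\eta w$ implies $\chi(\mathrm C)=\eta|_{\mathcal L}$.
So the image of~$\chi$ is~$\Upsilon^{\rm q}$.

If $\mathrm C$ is trivial, then by Hadamard's lemma $\Div\mathrm C=\Div(\mathfrak B_1w,\mathfrak B_2w)$
for some operators $\mathfrak B_1$ and~$\mathfrak B_2$ in total derivatives.
Taking $\mathfrak B=\mathrm D_x\circ\mathfrak B_1+\mathrm D_y\circ\mathfrak B_2$, we get $\mathfrak B^\dag1=0$.

Suppose now that $\chi(\mathrm C)=0$.
Both factors of $K:=\eta w=\Div(\mathrm C-\mathrm T)$ vanish on~$\mathcal L$,
and hence so do the partial derivatives~$K_\alpha$ of~$K$ with respect to the standard jet coordinates $\mathrm D^\alpha u$.
Integrating by parts, we obtain
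\[
\p_tK[tu]=\sum_\alpha K_\alpha[tu]\,\mathrm D^\alpha u=u\,(\mathsf EK)[tu]+\Div\mathrm T^t,
\]
where the pair $\mathrm T^t$ is linear in the functions $K_\alpha[tu]$ and their total derivatives and thus vanishes on~$\mathcal L$.
Here $\mathsf EK=0$ because $K$ is a total divergence, and $K[0]=0$.
Therefore, $\mathrm C-\mathrm T-\int_0^1\mathrm T^t\,{\rm d}t$ has zero divergence, which means that $\mathrm C$ is trivial.
\end{proof}

For a differential function~$v$, consider the classical currents of energy-momentum and of the boost with $v$ in place of~$u$,
\begin{gather*}
\mathrm N_{\mathrm D_x}(v)=\big({-}v^2,\,(\mathrm D_xv)^2\big),\quad
\mathrm N_{\mathrm D_y}(v)=\big((\mathrm D_yv)^2,\,-v^2\big),\\
\mathrm N_{\mathrm J}(v)=\big({-}y(\mathrm D_yv)^2-xv^2,\,x(\mathrm D_xv)^2+yv^2\big).
\end{gather*}
Differentiation gives $\Div\mathrm N_{\mathfrak X}(v)=2(\mathfrak Xv)\mathfrak Lv$ for $\mathfrak X\in\{\mathrm D_x,\mathrm D_y,\mathrm J\}$.
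If $v=\mathfrak Pu$ with $\mathfrak P\in\mathfrak M$, then $\mathfrak Lv=\mathfrak Pw$, and hence
\begin{gather}\label{eq:Char}
\chi\big(\mathrm N_{\mathfrak X}(\mathfrak Pu)\big)=2\,\mathfrak P^\dag\mathfrak X\mathfrak Pu\big|_{\mathcal L}.
\end{gather}
In this notation, the currents listed in~\cite{OP} are $\mathrm C^0_f=(fu_y,-f_xu)$ and
\begin{alignat*}{2}
&\mathrm C^1_{kl}=\mathrm N_{\mathrm J}\big(\mathrm J^k\mathrm D_x^lu\big),&
&\bar{\mathrm C}^1_{kl}=-\mathrm N_{\mathrm J}\big(\mathrm J^k\mathrm D_y^lu\big),\\
&\mathrm C^2_{kl}=\mathrm N_{\mathrm D_x}\big((\mathrm J-\tfrac12)^k\mathrm D_x^lu\big),\qquad&
&\bar{\mathrm C}^2_{kl}=\mathrm N_{\mathrm D_y}\big((\mathrm J+\tfrac12)^k\mathrm D_y^lu\big).
\end{alignat*}

\begin{theorem}\label{thm:ConsLaws}
Every conservation law of~$\mathcal L$ is represented, in exactly one way,
by the sum of a current~$\mathrm C^0_f$ with $f\in\mathcal L$ and a finite linear combination of the currents
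\[
\mathrm C^1_{kl},\ k\in\mathbb N_0,\ l\in\mathbb N,\qquad
\bar{\mathrm C}^1_{kl},\ \mathrm C^2_{kl},\ \bar{\mathrm C}^2_{kl},\ k,l\in\mathbb N_0.
\]
This representative has minimal order in its class.
The currents with subscripts $(k,l)$ are of order $k+l+1$, and $\mathrm C^0_f$ with $f\ne0$ is of order one.
\end{theorem}

\begin{proof}
We have $\chi(\mathrm C^0_f)=f$.
With $\varepsilon:=2(-1)^{k+l}$, formulas~\eqref{eq:Char} and~\eqref{eq:Rel} give, on~$\mathcal L$,
\begin{gather*}
\chi(\mathrm C^1_{kl})=\varepsilon\mathrm D_x^l\mathrm J^{2k+1}\mathrm D_x^lu=\varepsilon\mathfrak Q_{2k+1,2l}u,\\
\chi(\bar{\mathrm C}^1_{kl})=-\varepsilon\mathrm D_y^l\mathrm J^{2k+1}\mathrm D_y^lu=-\varepsilon\bar{\mathfrak Q}_{2k+1,2l}u,\\
\chi(\mathrm C^2_{kl})=\varepsilon\mathrm D_x^l(\mathrm J+\tfrac12)^k\mathrm D_x(\mathrm J-\tfrac12)^k\mathrm D_x^lu=\varepsilon\mathfrak Q_{2k,2l+1}u,\\
\chi(\bar{\mathrm C}^2_{kl})=\varepsilon\mathrm D_y^l(\mathrm J-\tfrac12)^k\mathrm D_y(\mathrm J+\tfrac12)^k\mathrm D_y^lu=\varepsilon\bar{\mathfrak Q}_{2k,2l+1}u.
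\end{gather*}
For the stated ranges of indices, each basis element of~$\mathfrak M_-$ occurs here exactly once.
The first assertion thus follows from Theorem~\ref{thm:VarSyms} and Lemma~\ref{lem:Noether}.

Let $\mathrm C$ be such a representative, and let $n$ be the largest value of $k+l+1$ among the quadratic currents that occur in it.
Then $\ord\mathrm C\leqslant n$, while $\ord\chi(\mathrm C)=2n-1$ by the above formulas and the observation after Lemma~\ref{lem:Basis}.
By~\eqref{eq:Order}, no current in the class of~$\mathrm C$ has order less than~$n$.
If no quadratic current occurs and $f\ne0$, then $\mathrm C=\mathrm C^0_f$ has order one and $\chi(\mathrm C)\ne0$,
so~\eqref{eq:Order} again gives minimality.
\end{proof}

\begin{corollary}
For $n\geqslant2$, the space of conservation laws of order at most~$n$ modulo those of lower order has dimension $4n-1$.
Every conservation law of~$\mathcal L$ is the image, under a generalized symmetry,
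of the conservation law with the current $(-u^2,u_x^2)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:ConsLaws} lists $(n-1)+3n$ currents with $k+l+1=n$.
For the second assertion we use the same symmetries as in~\cite{OP}.
Let $\zeta=\mathfrak Qu+f$ with $\mathfrak Q\in\mathfrak M_-$ and $f\in\mathcal L$.
The prolongation of $\frac12(\mathrm D_y\zeta)\p_u$ maps $(-u^2,u_x^2)$
to a current that coincides with $(-u\mathrm D_y\zeta,u_x\zeta)$ on~$\mathcal L$.
The latter has the divergence $\zeta w-u\mathfrak Qw$ and hence the reduced characteristic $(2\mathfrak Qu+f)|_{\mathcal L}$.
By Theorem~\ref{thm:VarSyms} these characteristics exhaust~$\Upsilon^{\rm q}$, and Lemma~\ref{lem:Noether} applies.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The proof of Theorem~\ref{thm:GenSyms} is short for two reasons.
The first is that the recurrence~\eqref{eq:Rec}, which appears in~\cite{OP} for the coefficients of linear symmetries,
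holds for the derivatives $\p_{u_k}\eta$ of an arbitrary symmetry once partial derivatives in~$x$ and~$y$ are replaced by total ones.
Linearity is then a consequence of the classification, and no general theorem is needed to establish it.
The second is that we filter symmetries by the interval $[m,n]$ of indices they involve rather than by their order.
The interval can be shortened from one end while the other end stays fixed.
So only one coefficient has to be controlled at each step, and the recurrence never has to be integrated.

For variational symmetries, the obstacle is that adding a trivial symmetry may destroy the variational property.
Linearization at the zero solution turns this ambiguity into the single term $\mathfrak B\mathfrak L$,
which is disposed of by taking one adjoint, so that the whole argument stays in the light-cone variables.
Finally, formula~\eqref{eq:Char} yields the characteristics of all four families of quadratic currents at once,
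and the estimate~\eqref{eq:Order} shows that their orders cannot be lowered.

\begin{thebibliography}{99}\footnotesize\itemsep=0pt

\bibitem{Anco}
Anco S.C., Local and nonlocal symmetry operators of the heat equation, arXiv:2612.22389.

\bibitem{AP}
Anco S.C. and Pohjanpelto J., Classification of local conservation laws of Maxwell's equations,
{\it Acta Appl. Math.} {\bf 69} (2001), 285--327, arXiv:math-ph/0108017.

\bibitem{Bocharov}
Bocharov A.V. et al., {\it Symmetries and conservation laws for differential equations of mathematical physics},
American Mathematical Society, Providence, RI, 1999.

\bibitem{Kibble}
Kibble T.W.B., Conservation laws for free fields, {\it J.~Math. Phys.} {\bf 6} (1965), 1022--1026.

\bibitem{KP}
Koval S.D. and Popovych R.O., Point and generalized symmetries of the heat equation revisited,
{\it J.~Math. Anal. Appl.} {\bf 527} (2023), 127430, arXiv:2208.11073.

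\bibitem{MA}
Mart\'inez Alonso L., On the Noether map, {\it Lett. Math. Phys.} {\bf 3} (1979), 419--424.

\bibitem{Nikitin}
Nikitin A.G., Generalized Killing tensors of arbitrary rank and order, {\it Ukrainian Math.~J.} {\bf 43} (1991), 734--743.

\bibitem{Olver}
Olver P.J., {\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{OP}
Opanasenko S. and Popovych R.O., Generalized symmetries and conservation laws of (1+1)-dimensional Klein--Gordon equation,
{\it J.~Math. Phys.} {\bf 61} (2020), 101515, arXiv:1810.12434.

\bibitem{PKP}
Popovych D.R., Koval S.D. and Popovych R.O., Generalized symmetries of remarkable (1+2)-dimensional Fokker--Planck equation,
arXiv:2409.10348.

\bibitem{SS}
Shapovalov A.V. and Shirokov I.V., Symmetry algebras of linear differential equations,
{\it Theoret. and Math. Phys.} {\bf 92} (1992), 697--703.

\bibitem{Tsujishita}
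Tsujishita T., Conservation laws of free Klein--Gordon fields, {\it Lett. Math. Phys.} {\bf 3} (1979), 445--450.

\bibitem{ZhiberShabat}
Zhiber A.V. and Shabat A.B., Klein--Gordon equations with a nontrivial group, {\it Soviet Phys. Dokl.} {\bf 24} (1979), 607--609.

\end{thebibliography}

\end{document}
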